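\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{Small subset sums and the polarization of unit vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of unit vectors in a $d$-dimensional Minkowski space is $k$-collapsing if each of its $k$-term sums lies in the unit ball. Swanepoel posed three conjectures and one question on the size of such families. We settle all four, using the dual form of a maximal-volume selection argument for large signed sums.

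Let $c(k,d)$ be the largest possible size. The conjecture that $c(k,d)=k+1$ for all $k\geq 2d-1$ holds if and only if $d\leq 6$. The value of $k$ from which this formula is valid is $e^{\Theta(d)}$. For $2d-\sqrt{d/2}<k\leq 2d$ we obtain
\[
c(k,d)=k+(1+o(1))\sqrt{d/2},
\]
which disproves the second conjecture.

We then prove the third conjecture: in a strictly convex space, a $k$-collapsing family with zero sum has at most $\max\{k+1,d+1\}$ members. Finally, we show that weak balancing implies the bound $\max\{k+1,2d\}$ in all dimensions precisely when $k\leq3$.
\end{abstract}

\maketitle

\section{Introduction}

Families of unit vectors with small subset sums arise in the study of shortest networks. Lawlor and Morgan \cite{LM} used them to describe the branch points of Steiner minimal trees in smooth normed spaces. F\"uredi, Lagarias and Morgan \cite{FLM} considered sums of two terms, and Swanepoel \cite{Sw96} sums of arbitrary length. The systematic study of sums of exactly $k$ terms is due to Swanepoel \cite{Sw}. He found the maximum size of such a family in many cases and left three conjectures and a question. In this paper, we resolve these four problems.

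Our starting point is the work of Ambrus and Grundbacher \cite{AG} on large signed sums and polarization. By repeatedly selecting a basis of maximal volume, they show that a large multiple of one member of a vector family lies in the zonotope generated by the family. Dually, a norming functional of that member has large total absolute value on the other members. We apply this principle to lifted, weighted and suitably chosen subfamilies, and compare it with what the collapsing condition allows for a single functional.

The comparison yields sharp bounds for balanced families. Without balancing, a norming functional may take many moderate values of both signs. We realize this with bodies polar to equiangular tight frames, a type of body that also appears in the extremal results of \cite{AG}. This gives counterexamples to two of the conjectures, and in several ranges they are asymptotically optimal.

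\section{Terminology}

Throughout, $d,k\geq2$ are integers, and $K\subset\R^d$ is a convex body symmetric about the origin $o$. Its norm is $\|.\|_K$, its polar is $K^\circ$, and $[m]:=\{1,\ldots,m\}$. Members of a vector family may coincide. We write $x_+:=\max\{x,0\}$, and $\|M\|_F$ for the Frobenius norm of a matrix. Asymptotic notation refers to $d\to\infty$.

\begin{definition}
A family $u_1,\ldots,u_m\in\partial K$ is \emph{$k$-collapsing} if $\sum_{j\in I}u_j\in K$ for every $k$-element set $I\subset[m]$. The largest such $m$, over all symmetric convex bodies $K\subset\R^d$, is denoted by $c(k,d)$.
\end{definition}

Allowing vectors of norm at least $1$ does not change $c(k,d)$, see \cite{Sw}. The regular $(k+1)$-gon and the family $\pm e_1,\ldots,\pm e_d$ in $\ell_\infty^d$ show that $c(k,d)\geq\max\{k+1,2d\}$.

\begin{definition}
A vector family is \emph{balanced} if its sum is $o$. It is \emph{weakly balanced} if $o$ lies in the relative interior of its convex hull, that is, if it has a linear dependence with all coefficients positive.
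\end{definition}

The dual description of a family is recorded in a matrix.

\begin{definition}
Given $u_1,\ldots,u_m\in\partial K$, choose $v_i\in K^\circ$ with $\la u_i,v_i\ra=1$. The matrix with entries $a_{ij}=\la u_j,v_i\ra$ is a \emph{polarization matrix} of the family. A real $m\times m$ matrix is \emph{$k$-collapsing} if $a_{ii}=1$, $|a_{ij}|\leq1$, and $|\sum_{j\in I}a_{ij}|\leq1$ for all $i,j\in[m]$ and all $k$-element sets $I\subset[m]$.
\end{definition}

\section{Estimates for Collapsing Families}

We begin with two tools, both proved in Section~\ref{sec:red}. The first is the analogue for subset sums of the identity between large signed sums and polarization \cite[Theorem~1]{AG}. In essence, it is the matrix reformulation of \cite{Sw}.

\begin{lemma}\label{lem:matrix}
A polarization matrix of a $k$-collapsing family in $\R^d$ is $k$-collapsing and has rank at most $d$. Conversely, the columns of a $k$-collapsing matrix of rank at most $d$ form a $k$-collapsing family in a $d$-dimensional Minkowski space.
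\end{lemma}

The second is the dual form of the selection argument in the proof of \cite[Theorem~2]{AG}.

\begin{lemma}\label{lem:select}
For any $u_1,\ldots,u_n\in\R^d$, there is an index $i\in[n]$ such that
\[
\sum_{j\neq i}|\la u_j,v\ra|\geq\Big(\Big\lceil\frac nd\Big\rceil-1\Big)|\la u_i,v\ra|\qquad\text{for every }v\in\R^d.
\]
\end{lemma}

The following summarizes what Swanepoel proved for $k$ large compared to $d$.

\begin{proposition}[{\cite[Section~1.2]{Sw}}]\label{prop:sw}\mbox{}
\begin{enumerate}
\item[(i)] $c(k,d)=\max\{k+1,2d\}$ if $d\leq5$ and $k\geq3$.
\item[(ii)] $c(k,d)=2d$ if $k\geq3$ and $\sqrt{6d^2+3d+1}-2d\leq k\leq 2d-\sqrt{d/2}$.
\item[(iii)] $c(k,d)\leq k+\frac12(1+\sqrt{2d-3})$ if $d\geq3$ and $k>2d-\sqrt{d/2}$.
\item[(iv)] $c(k,d)=k+1$ if $k\geq Cd^{d+2}$, where $C$ is an absolute constant.
\end{enumerate}
\end{proposition}

He conjectured that the trivial lower bound is exact throughout the range of (iii).

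\begin{conjecture}[\cite{Sw}]\label{conj:A}
$c(k,d)=k+1$ whenever $k\geq2d-1$.
\end{conjecture}

\begin{conjecture}[\cite{Sw}]\label{conj:B}
$c(k,d)=2d$ whenever $2d-\sqrt{d/2}\leq k\leq2d-2$.
\end{conjecture}

Conjecture~\ref{conj:A} holds for $d\leq5$ by (i). For $d=6$, the cases $11\leq k\leq16$ were left open in \cite{Sw}. In Section~\ref{sec:low}, we decide the conjecture in every dimension.

\begin{theorem}\label{thm:dim}
For $k\geq11$, we have $c(k,6)=k+1$. For $d\geq7$, we have $c(2d,d)\geq2d+2$. Hence, Conjecture~\ref{conj:A} holds if and only if $d\leq6$.
\end{theorem}

In high dimensions, the excess $c(k,d)-k$ is much larger, and we can determine it asymptotically in two ranges.

\begin{theorem}\label{thm:sharp}\mbox{}
\begin{enumerate}
\item[(i)] Uniformly for $2d-\sqrt{d/2}<k\leq2d$,
\[
c(k,d)=k+(1+o(1))\sqrt{d/2}.
\]
\item[(ii)] If $k/d\to\infty$ and $k\leq\frac12d^{3/2}$, then
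\[
c(k,d)=k+\big(\tfrac12+o(1)\big)\sqrt d.
\]
\end{enumerate}
\end{theorem}

By part (i), Conjecture~\ref{conj:B} fails for all but $o(\sqrt d)$ of the values of $k$ that it concerns. The term $\sqrt{d/2}$ in Proposition~\ref{prop:sw}(ii) is therefore asymptotically best possible. Next, we follow the excess as $k$ grows further.

\begin{theorem}\label{thm:order}
There is an absolute constant $C$ with the following property. If $d$ is sufficiently large, $2d-1\leq k\leq e^{d/100}$, and $t:=d/\ln k$, then
\[
\big\lfloor\tfrac15\sqrt t\big\rfloor\leq c(k,d)-k\leq C\sqrt{t\ln t}.
\]
\end{theorem}

The lower bounds in Theorems~\ref{thm:sharp} and~\ref{thm:order} are proved in Section~\ref{sec:lower}, and the upper bounds in Section~\ref{sec:upper}. Since $t\geq100$, the excess is at least $2$ for all $k$ in Theorem~\ref{thm:order}. In Section~\ref{sec:large}, we show that an exponential range is the most that can occur, which improves Proposition~\ref{prop:sw}(iv).

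\begin{theorem}\label{thm:large}
If $k\geq4d^2\,6^d$, then $c(k,d)=k+1$.
\end{theorem}

Thus, the least $k_0(d)$ such that $c(k,d)=k+1$ for all $k\geq k_0(d)$ is $e^{\Theta(d)}$. We do not determine the base of this exponential, nor do we close the gap in Theorem~\ref{thm:order}.

\begin{problem}
Determine the growth rate of $k_0(d)$, and the exact order of $c(k,d)-k$ for $2d\leq k<k_0(d)$.
\end{problem}

\section{Connection with Balancing Conditions}

Balanced families behave differently. Swanepoel \cite{Sw} proved that a balanced $k$-collapsing family in $\R^d$ has at most $\max\{k+1,2d\}$ members. He conjectured that $2d$ can be replaced by $d+1$ in strictly convex spaces, and noted that this would be best possible. The case $k=2$ is contained in \cite{FLM}. We prove the conjecture in its original form, which allows norms larger than $1$.

\begin{theorem}\label{thm:strict}
Let $K\subset\R^d$ be strictly convex. Suppose that $u_1,\ldots,u_m$ have $K$-norm at least $1$, that their sum is $o$, and that all their $k$-term sums lie in $K$. Then
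\[
m\leq\max\{k+1,d+1\}.
\]
\end{theorem}

The last problem asks how far the balancing condition can be relaxed.

\begin{question}[\cite{Sw}]
Does every weakly balanced $k$-collapsing family in $\R^d$ have at most $\max\{k+1,2d\}$ members?
\end{question}

For $k=2$, the answer is yes \cite{FLM}. We give the answer for all other $k$.

\begin{theorem}\label{thm:weak}\mbox{}
\begin{enumerate}
\item[(i)] A weakly balanced $3$-collapsing family in $\R^d$ has at most $2d$ members.
\item[(ii)] If $k\geq4$ and $d$ is sufficiently large in terms of $k$, then some $d$-dimensional Minkowski space contains a weakly balanced $k$-collapsing family with more than $\exp\big(\frac{d-2}{64k^2}\big)$ members.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sec:bal}.

\section{Reductions and Relations}\label{sec:red}

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
The first claim holds because $|\la x,v_i\ra|\leq\|x\|_K$ for all $x\in\R^d$. For the second, the columns are unit vectors of $\ell_\infty^m$ whose $k$-term sums have norm at most $1$. They lie in a $d$-dimensional subspace of $\ell_\infty^{m+d}$.
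\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Suppose that more than $d$ vectors are present. Among them, choose a basis of their span with maximal volume, and add further vectors until $d$ are chosen. By Cramer's rule, each remaining vector is a combination of the chosen ones with coefficients in $[-1,1]$. Remove the chosen vectors and repeat. This can be done $\lceil n/d\rceil-1$ times, and some $u_i$ is never removed. Adding up its representations gives
\[
\big(\lceil n/d\rceil-1\big)\,u_i\in\sum_{j\neq i}[-u_j,u_j].
\]
The claim follows by taking inner products with $v$.
\end{proof}

We record three further observations. First, if $A$ is a square matrix, let $A^{+\ell}$ be the block diagonal matrix consisting of $A$ and $\ell$ copies of $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. The order increases by $2\ell$ and the rank by $\ell$. In each new row, all subset sums lie in $[-1,1]$.

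Second, every real square matrix satisfies the well-known inequality
\begin{equation}\label{eq:trace}
(\tr M)^2\leq\rank M\cdot\|M\|_F^2 .
\end{equation}
Indeed, $\tr M=\tr(PM)$ for the orthogonal projection $P$ onto the column space, and the Cauchy--Schwarz inequality applies.

Third, if $c(k,d)\geq k+2$, then there is a $k$-collapsing family with exactly $k+2$ members. The rows of its polarization matrix have the following form.

\begin{lemma}\label{lem:row}
Consider a row of a $k$-collapsing matrix of order $k+2$. Let $\rho$ be its sum, $b_1,\ldots,b_{k+1}$ its off-diagonal entries, and $\gamma:=1-\rho$. Then
\[
\sum_j b_j=-\gamma\leq0,\qquad -\gamma\leq b_j\leq\rho,\qquad b_j+b_l\geq-\gamma\quad(j\neq l).
\]
\end{lemma}

\begin{proof}
Omitting the diagonal entry and $b_j$ gives $\rho-1-b_j\geq-1$. Omitting $b_j$ and $b_l$ gives $\rho-b_j-b_l\leq1$. Since the diagonal entry is $1$, any $k-1$ off-diagonal entries have non-positive sum. By averaging, so do any $k$ or $k+1$ of them. Hence $-\gamma-b_j\leq0$ and $-\gamma\leq0$.
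\end{proof}

\section{Lower Bounds}\label{sec:lower}

Almost orthogonal vectors were used in \cite{FLM,Sw} to construct large families for small $k$. We use them to control the terms that are \emph{omitted} from a sum, after moving the total of each row to $\frac12$.

Call a row \emph{$r$-flat} if its diagonal entry is $1$, its sum is $\frac12$, and its other entries have absolute value at most $\frac1{2r}$. If $r$ entries are deleted from such a row, then the remaining sum is within $\frac12$ of $\frac12$ or of $-\frac12$. Consequently,
\begin{equation}\label{eq:flat}
\text{if all rows of $A$ are $r$-flat and $A^{+\ell}$ has order $k+r$, then $A^{+\ell}$ is $k$-collapsing.}
\end{equation}

\begin{lemma}\label{lem:flat}
Fix $\eps\in(0,1)$ and let $d$ be sufficiently large. Let $m\geq d$ and $\frac1{2\sqrt d}\leq\beta\leq1$. Suppose that $w_1,\ldots,w_m\in\R^{d-1}$ are Euclidean unit vectors with $|\la w_i,w_j\ra|\leq\beta$ for $i\neq j$. Then, for every integer $1\leq r\leq\frac{1-\eps}{2\beta}$, there is an $m\times m$ matrix of rank at most $d$ with $r$-flat rows.
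\end{lemma}

\begin{proof}
Multiply the $w_j$ by independent random signs, and set $\rho_i:=\sum_j\la w_i,w_j\ra$. By Hoeffding's inequality,
\[
|\rho_i-1|\leq\beta\sqrt{2m\ln(4m)}
\]
fails with probability at most $\frac1{2m}$ for each $i$. Fix signs for which it holds for all $i$, and define
\[
\theta_i:=\frac{\frac12-\rho_i}{m-\rho_i},\qquad a_{ij}:=(1-\theta_i)\la w_i,w_j\ra+\theta_i .
\]
This matrix has rank at most $d$, unit diagonal, and row sums $\frac12$. Moreover,
\[
|\theta_i|=O\Big(\frac1m+\beta\sqrt{\frac{\ln m}m}\Big)=o(\beta).
\]
Thus, for $i\neq j$ and large $d$, we have $|a_{ij}|\leq\beta+2|\theta_i|\leq\frac\beta{1-\eps}\leq\frac1{2r}$.
\end{proof}

We need two sources of almost orthogonal vectors. The first is random: for $m\geq2$, there are $m$ unit vectors in $\R^n$ with
\begin{equation}\label{eq:random}
|\la w_i,w_j\ra|\leq2\sqrt{\frac{\ln m}n}\qquad(i\neq j).
\end{equation}
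Indeed, for independent random sign vectors divided by $\sqrt n$, Hoeffding's inequality bounds the probability of failure by $\binom m2\cdot2m^{-2}<1$.

The second is the construction of Steiner equiangular tight frames \cite{GS,FMT}. Take a Hadamard matrix of order $h$ whose first column is constant, and delete this column. Its rows become $h$ vectors in $\{\pm1\}^{h-1}$ with pairwise inner products $-1$. Let $\mathcal L$ be a family of $(h-1)$-element subsets of $[n]$, any two of which share at most one element. Place a normalized copy of the $h$ vectors on the coordinates of each member of $\mathcal L$. This yields
\begin{equation}\label{eq:steiner}
h|\mathcal L|\text{ unit vectors in }\R^n\text{ with }|\la w_i,w_j\ra|\leq\frac1{h-1}\quad(i\neq j).
\end{equation}
Hadamard matrices of order $q+1$ exist for all primes $q\equiv3\pmod4$, see \cite{Paley}. By the prime number theorem for arithmetic progressions, the ratio of consecutive Hadamard orders tends to $1$.

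\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:sharp}]
Fix $\eps\in(0,1)$. In both parts, we choose a Hadamard order $h$ and set $r:=\lfloor\frac12(1-\eps)(h-1)\rfloor$.

(i) Let $h$ be the largest Hadamard order with $n:=\binom h2\leq d-1$. Then $h=(1+o(1))\sqrt{2d}$ and $n=(1+o(1))d$. Let $\mathcal L$ consist of the $h$ vertex stars of the complete graph on $h$ vertices, viewed as sets of edges. Then \eqref{eq:steiner} gives $h^2=2n+h$ vectors in $\R^n$. Put
\[
\ell:=d-1-n,\qquad m':=k+r-2\ell=2n+2+r+(k-2d).
\]
For large $d$, we have $n+1\leq m'\leq2n+h$. Apply Lemma~\ref{lem:flat}, with $n+1$ in place of $d$, to $m'$ of the vectors. We obtain a matrix $A$ with $r$-flat rows such that $A^{+\ell}$ has order $k+r$ and rank at most $d$. By \eqref{eq:flat} and Lemma~\ref{lem:matrix},
\[
c(k,d)\geq k+r=k+(1-\eps+o(1))\sqrt{d/2}.
\]

(ii) Let $q$ be the largest prime with $q^2\leq d-1$, and let $h$ be the largest Hadamard order with $h\leq q+1$. Both are $(1+o(1))\sqrt d$. Fix $X\subset\mathbb F_q$ with $|X|=h-1$, and let $\mathcal L$ consist of the graphs of the $q^2$ affine functions $X\to\mathbb F_q$. Since $|X\times\mathbb F_q|\leq d-1$, we obtain from \eqref{eq:steiner} a system of $hq^2=(1+o(1))d^{3/2}\geq k+r$ vectors in $\R^{d-1}$. Applying Lemma~\ref{lem:flat} to $k+r$ of them gives
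\[
c(k,d)\geq k+r=k+\big(\tfrac{1-\eps}2+o(1)\big)\sqrt d .
\]
Since $\eps$ was arbitrary, both lower bounds follow.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:order}]
Let $r:=\lfloor\frac15\sqrt t\rfloor$ and $m:=k+r\leq2k$. By \eqref{eq:random}, there are $m$ unit vectors in $\R^{d-1}$ satisfying the hypothesis of Lemma~\ref{lem:flat} with $\beta=(2+o(1))/\sqrt t$. For large $d$, we have $r\leq\frac{0.9}{2\beta}$. Hence $c(k,d)\geq k+r$ by \eqref{eq:flat} and Lemma~\ref{lem:matrix}.
\end{proof}

\section{General Upper Bounds}\label{sec:upper}

The upper bound in Theorem~\ref{thm:sharp}(i) is Proposition~\ref{prop:sw}(iii). For the other bounds, we show that the rows of any collapsing matrix resemble those of Section~\ref{sec:lower}, apart from a few entries.

\begin{lemma}\label{lem:interval}
Consider a row of a $k$-collapsing matrix of order $m=k+r$, where $3\leq r\leq k$. There is an interval $[q,p]\subset[-\frac2r,\frac1{r-1}]$ of length at most $\frac1{r-1}$ that contains all but at most $2r$ off-diagonal entries of the row. The distances of the off-diagonal entries from $[q,p]$ add up to at most $2$.
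\end{lemma}

\begin{proof}
Let $\rho$ be the row sum and $b_1\geq\dots\geq b_{m-1}$ the off-diagonal entries. Any $k-1$ of the $b_j$ have sum at most $0$, and any $k$ of them have sum at least $-1$. Averaging gives $-2\leq-\frac{m-1}k\leq\rho-1\leq0$.

Next, omit the diagonal entry together with the $r-1$ largest $b_j$, or omit the $r$ smallest $b_j$. This yields
\[
b_1+\dots+b_{r-1}\leq\rho,\qquad b_k+\dots+b_{m-1}\geq\rho-1 .
\]
Set $p:=b_{r-1}$ and $q:=b_k$. Then $\frac{\rho-1}r\leq q\leq p\leq\frac\rho{r-1}$, which gives the location and the length of the interval. At most $2r-3$ entries lie outside it. The sum of their distances from it is at most
\[
\big(\rho-(r-1)p\big)+\big(rq+1-\rho\big)=1+q-(r-1)(p-q)\leq2.\qedhere
\]
\end{proof}

In the next two proofs, $r:=c(k,d)-k$, and $A$ is a $k$-collapsing matrix of order $m=k+r$ and rank at most $d$. Proposition~\ref{prop:sw}(iii) gives $r\leq\sqrt d\leq k$. We may assume that $r\geq9$.

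\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}(ii)]
From every entry of each row of $A$, subtract the midpoint of the interval that Lemma~\ref{lem:interval} assigns to that row. The resulting matrix $M$ has rank at most $d+1$, and its diagonal entries lie in $[\frac{r-2}{r-1},\frac53]$. With $\delta:=\frac1{2(r-1)}$, the squares of the entries in any row add up to at most
\[
3+m\delta^2+4\delta+4\leq m\delta^2+8 .
\]
Therefore, \eqref{eq:trace} gives
\[
(r-2)^2\leq(d+1)\Big(\frac14+\frac{8(r-1)^2}m\Big)\leq(d+1)\Big(\frac14+\frac{8d}k\Big),
\]
and the claim follows from $k/d\to\infty$.
\end{proof}

For larger $k$, we use a theorem of Alon \cite{Alon}. It states that an $n\times n$ real matrix with unit diagonal and off-diagonal entries of absolute value at most $\beta$, where $n^{-1/2}\leq\beta<\frac14$, has rank at least $c_0\ln n/(\beta^2\ln(1/\beta))$. Here $c_0>0$ is an absolute constant.

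\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:order}]
If $k\leq d^2$, then $t\ln t\geq d/4$ for large $d$, so $r\leq\sqrt d$ suffices. Let $k>d^2$. Join distinct $i,j\in[m]$ by an edge if $|a_{ij}|$ or $|a_{ji}|$ exceeds $\frac2r$. By Lemma~\ref{lem:interval}, there are at most $2rm$ edges. By Tur\'an's theorem, there is an independent set of size
\[
n\geq\frac m{4r+1}\geq\frac k{5\sqrt d}\geq\sqrt k\geq r^2 .
\]
Alon's theorem, applied to the corresponding principal submatrix with $\beta=\frac2r$, gives $r^2/\ln r=O(t)$. Since $t\geq100$, this implies $r=O(\sqrt{t\ln t})$.
\end{proof}

\section{The Exponential Threshold}\label{sec:large}

To prove Theorem~\ref{thm:large}, we use Lemma~\ref{lem:select} to show that almost all members of a large family are well separated from the rest. A packing argument then bounds their number.

The packing takes place in a body that need not be symmetric or centered. We therefore need a variant of the inequality $\vol(Q\cap-Q)\geq2^{-d}\vol Q$, proved by Milman and Pajor \cite{MP} for bodies with centroid $o$. The proof below adapts their argument; for the use of entropy in this context, see also \cite{HSTV}.

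\begin{lemma}\label{lem:entropy}
Let $Q\subset\R^d$ be a convex body with $o$ in its interior, and let $f$ be a bounded probability density supported in $Q$ with barycenter $o$. Then
\[
\|f\|_\infty\cdot\vol(Q\cap-Q)\geq2^{-d}.
\]
\end{lemma}

\begin{proof}
Write $\mathcal H$ for differential entropy. Let $\mathcal H^*\leq\ln\vol Q$ be its supremum over all bounded densities supported in $Q$ with barycenter $o$. Let $X,Y$ be independent random vectors with the same density of this kind, and put $U:=\frac{X+Y}2$ and $V:=\frac{X-Y}2$. Then
\[
2\mathcal H(X)-d\ln2=\mathcal H(U,V)=\mathcal H(U)+\mathcal H(V\mid U),
\]
and $\mathcal H(U)\leq\mathcal H^*$.

Given $U=u$, the vector $V$ lies in $(Q-u)\cap(u-Q)$. The volume $g(u)$ of this set is log-concave in $u$, by the Brunn--Minkowski inequality. Hence, Jensen's inequality gives
\[
\mathcal H(V\mid U)\leq\mathbb E\ln g(U)\leq\ln g(o).
\]
Taking the supremum over $X$, we obtain $\mathcal H^*\leq\ln g(o)+d\ln2$. Finally, $f$ has entropy at least $-\ln\|f\|_\infty$.
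\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Suppose that $u_1,\ldots,u_m\in\partial K$ is $k$-collapsing with $m=k+2$. It suffices to show that $m<4d^26^d$. Take a polarization matrix $a_{ij}=\la u_j,v_i\ra$, and let $\gamma_i$ be the parameter of row $i$ from Lemma~\ref{lem:row}.

Call $i$ \emph{good} if $\gamma_i\geq d/m$, and \emph{bad} otherwise. The off-diagonal entries of row $i$ are at least $-\gamma_i$ and have non-positive sum. For bad $i$, this gives
\[
\sum_{j\neq i}|\la u_j,v_i\ra|\leq2m\gamma_i<2d .
\]
If there are $n\geq1$ bad indices, then Lemma~\ref{lem:select}, applied to the corresponding vectors, yields $\lceil n/d\rceil-1<2d$. Thus, at most $2d^2$ indices are bad.

Let $\bar u$ be the mean of the $u_j$, and set $z_j:=u_j-\bar u$ and $\lambda:=1+\frac1d$. For good $i$, we have $\la\bar u,v_i\ra=(1-\gamma_i)/m\leq\gamma_i/d$. By Lemma~\ref{lem:row}, every good $i$ therefore satisfies
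\begin{equation}\label{eq:sep}
\la z_j,v_i\ra\geq-\lambda\gamma_i\quad\text{for all }j,\qquad\la z_i-z_j,v_i\ra\geq\gamma_i\quad\text{for all }j\neq i .
\end{equation}
Define
\[
Q:=\{x\in2K:\la x,v_i\ra\geq-\lambda\gamma_i\text{ for all good }i\},\qquad D:=Q\cap-Q .
\]
Then $o$ is an interior point of $Q$, and $z_j\in Q$ for all $j$. By convexity, the sets
\[
D_j:=\frac{2\lambda z_j+D}{2\lambda+1}
\]
are contained in $Q$.

For good $i$, we have $|\la x,v_i\ra|<\lambda\gamma_i$ on the interior of $D$. By \eqref{eq:sep}, the interior of $D_i$ is then disjoint from the interior of every other $D_j$. So almost every point belongs to at most $2d^2$ of the sets $D_j$.

Let $f$ be the average of the uniform densities on $D_1,\ldots,D_m$. Its barycenter is $o$, and $\|f\|_\infty\vol D\leq2d^2(2\lambda+1)^d/m$. Lemma~\ref{lem:entropy} now gives
\[
m\leq2d^2\Big(6+\frac4d\Big)^d\leq2e^{2/3}d^2\,6^d<4d^2\,6^d.\qedhere
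\]
\end{proof}

\section{Extremal Configurations in Low Dimensions}\label{sec:low}

The smallest counterexample to Conjecture~\ref{conj:A} comes from an equiangular tight frame of $16$ vectors in $\R^6$, lifted to $\R^7$.

\begin{proof}[Proof of Theorem~\ref{thm:dim} for $d\geq7$]
Let $y_1,\ldots,y_4$ be the vectors in $\{\pm1\}^3$ whose coordinates have product $1$. Their sum is $o$, and their pairwise inner products are $-1$. For $a,b\in[4]$, define the following vectors in $\R^7$:
\[
u_{ab}:=(y_a,y_b,1),\qquad v_{ab}:=\tfrac1{43}(7y_a,7y_b,1).
\]
The $16\times16$ matrix $A$ of their inner products has rank at most $7$. Each row of $43A$ consists of the diagonal entry $43$, six entries $15$, and nine entries $-13$. Its sum is $16$.

In $43A^{+(d-7)}$, these rows are extended by zeros. Any two entries of such a row have sum in $[-26,58]$, so the remaining entries have sum in $[-42,42]$. Hence $A^{+(d-7)}$ is a $2d$-collapsing matrix of order $2d+2$ and rank at most $d$. Lemma~\ref{lem:matrix} gives $c(2d,d)\geq2d+2$.
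\end{proof}

In dimension $6$, we apply \eqref{eq:trace} after a change of the matrix that preserves its column space.

\begin{proof}[Proof of Theorem~\ref{thm:dim} for $d=6$]
Suppose that $A$ is $k$-collapsing, of order $m=k+2\geq13$ and rank at most $6$. Let $\rho_i$ be its row sums, and let $M$ have entries $a_{ij}+\rho_i/3$. Since $(\rho_i)_i$ is the sum of the columns of $A$, we have $\rank M\leq6$. By \eqref{eq:trace},
\[
\|M\|_F^2-\frac{2m}5\tr M+\frac{6m^2}{25}\geq\Big(\|M\|_F-\frac{\sqrt6\,m}5\Big)^2\geq0 .
\]
Expanding this row by row shows that some row satisfies, in the notation of Lemma~\ref{lem:row},
\begin{equation}\label{eq:G}
G:=1+\sum_jb_j^2+\Big(\frac23+\frac m9\Big)\rho^2-\frac{2m}{15}\rho\ \geq\ \frac{4m}{25}.
\end{equation}
Note that $\frac{4m}{25}>2$. We show that \eqref{eq:G} is impossible.

First, let $\rho<0$. All $b_j$ are at most $\rho$, and $\sum_j|b_j|=1+|\rho|$. So $|b_j|\leq1-(k-1)|\rho|$ for each $j$, which gives $|\rho|\leq1$ and $\sum_jb_j^2\leq1-(m-4)|\rho|$. Since $\frac23+\frac m9+\frac{2m}{15}\leq m-4$, we obtain $G\leq2$.

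Now let $0\leq\rho\leq1$. We claim that
\begin{equation}\label{eq:squares}
\sum_jb_j^2\leq\max\Big\{\gamma^2,\ \frac{\gamma^2+(m-3)\rho\gamma}2\Big\}.
\end{equation}
If all $b_j$ are at least $-\gamma/2$, then summing $(\rho-b_j)(b_j+\gamma/2)\geq0$ gives the second bound. Otherwise, Lemma~\ref{lem:row} shows that the smallest entry is $-\gamma-q$ for some $q\in(-\gamma/2,0]$. The other $k$ entries lie in $[q,\rho]$ and have sum $q$. Summing $(\rho-b_j)(b_j-q)\geq0$ over them yields
\[
\sum_jb_j^2\leq(\gamma+q)^2+(\rho+q)q-k\rho q .
\]
The right-hand side is convex in $q$. Its values at $q=0$ and $q=-\gamma/2$ are the two terms in \eqref{eq:squares}, which proves the claim.

Substituting the first term of \eqref{eq:squares} into \eqref{eq:G} bounds $G$ by a convex function of $\rho$. Its values at $0$ and $1$ are $2$ and $\frac53-\frac m{45}$, so $G\leq2$. Substituting the second term gives
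\[
G\leq\frac32+\Big(\frac{11m}{30}-\frac52\Big)\rho-\Big(\frac{7m}{18}-\frac83\Big)\rho^2
\leq\frac32+\Big(\frac{11m}{30}-\frac52\Big)\rho(1-\rho)\leq\frac78+\frac{11m}{120}.
\]
For $m\geq13$, this is less than $\frac{4m}{25}$. Hence $c(k,6)=k+1$ for $k\geq11$. Together with Proposition~\ref{prop:sw}(i), this completes the proof of Theorem~\ref{thm:dim}.
\end{proof}

\section{The Balanced Case}\label{sec:bal}

For Theorem~\ref{thm:strict}, we apply Lemma~\ref{lem:select} to the vectors lifted to height $1$. This allows us to shift all values of a functional by the same constant.

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Suppose that $m\geq k+2$ and $m\geq d+2$. Since the total sum is $o$, all sums of $m-k$ terms also lie in $K$. We may thus assume that $2\leq k\leq m/2$.

Apply Lemma~\ref{lem:select} to the vectors $(u_j,1)\in\R^{d+1}$, and let $i$ be the resulting index. Choose $v\in K^\circ$ with $a:=\la u_i,v\ra=\|u_i\|_K\geq1$. Let $b_1\geq\dots\geq b_{m-1}$ be the values $\la u_j,v\ra$ for $j\neq i$. Testing with $(v,s)$ gives
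\begin{equation}\label{eq:shift}
a+s\leq\sum_j|b_j+s|\qquad\text{for every }s\geq0 .
\end{equation}
The hypotheses also give $\sum_jb_j=-a$ and $b_1+\dots+b_{k-1}\leq1-a\leq0$.

We claim that $b_k<0$. Otherwise, $a=1$ and $b_1=\dots=b_k=0$. Adding any $k-1$ of the corresponding $k$ vectors to $u_i$ then produces a point $x\in K$ with $\la x,v\ra=1$. By strict convexity, $x=u_i$. So any $k-1$ of these $k$ vectors have sum $o$. They are therefore all equal, and hence zero, a contradiction.

Now take $s:=-b_k>0$. Then $\sum_j(b_j+s)_+\leq(k-1)s$, and so
\[
\sum_j|b_j+s|=2\sum_j(b_j+s)_+-\sum_j(b_j+s)\leq a+(2k-1-m)s<a .
\]
This contradicts \eqref{eq:shift}.
\end{proof}

For weakly balanced families, we weight each vector by its coefficient in a positive dependence.

\begin{proof}[Proof of Theorem~\ref{thm:weak}(i)]
We may assume that the family has $m\geq5$ members. Let $A$ be a polarization matrix. Choose $\alpha_j>0$ with $\sum_j\alpha_j=1$ and $\sum_j\alpha_ja_{ij}=0$ for all $i$. In each row, any two off-diagonal entries have sum at most $0$, and any three have sum at least $-1$. In particular, they are not all equal to $-1$. Hence $\alpha_i=-\sum_{j\neq i}\alpha_ja_{ij}<1-\alpha_i$, that is, $\alpha_i<\frac12$.

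Call a set $S\subset[m]$ \emph{closed} if, for each $i\in S$, we have $a_{ij}\leq0$ for $j\neq i$ and $a_{ij}=0$ for $j\notin S$. Unions of closed sets are closed. Let $S$ be the largest closed set, possibly empty, and put $T:=[m]\setminus S$. Write $A_S$ and $A_T$ for the principal submatrices. Since $A$ is block triangular,
\[
d\geq\rank A_S+\rank A_T .
\]
It suffices to show that each of the two blocks has rank at least half of its order.

For $i\in S$, we have $\sum_{j\neq i}\alpha_j|a_{ij}|=\alpha_i$. Apply Lemma~\ref{lem:select} within the column space of $A_S$, to the columns multiplied by the $\alpha_j$, and test with the coordinate functionals. This gives $|S|\leq2\rank A_S$.

Next, we prove that
\begin{equation}\label{eq:T}
\rank A_T\geq|T|-4 .
\end{equation}
Let $T':=\{j\in T:\alpha_j<\frac14\}$, so that $|T'|\geq|T|-3$. If \eqref{eq:T} fails, then $\rank A_{T'}\leq|T'|-2$. Hence there is $\xi\in\R^{T'}$ with $\max_j|\xi_j|=1$ such that $\sum_{j\in T'}\alpha_j\xi_j=0$ and $\sum_{j\in T'}\alpha_j\xi_ja_{ij}=0$ for all $i\in T'$. Let $E:=\{i\in T':|\xi_i|=1\}$. For $i\in E$ and $s\geq0$, it follows that
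\begin{equation}\label{eq:dom}
\alpha_i(1+s)\leq\sum_{j\in T'\setminus\{i\}}\alpha_j|a_{ij}+s|\,|\xi_j| .
\end{equation}

Suppose that $i\in E$ and $s:=a_{il}>0$ for some $l\neq i$. All other off-diagonal entries of row $i$ are then at most $-s$, so
\[
\sum_{j\neq i,l}\alpha_j|a_{ij}+s|=\alpha_i(1+s)-s(1-2\alpha_l).
\]
If $l\notin T'$, this contradicts \eqref{eq:dom}, because $\alpha_l<\frac12$. If $l\in T'$, the term $j=l$ adds at most $2s\alpha_l$, and we again reach a contradiction, because $\alpha_l<\frac14$.

Thus, for $i\in E$, row $i$ is non-positive off the diagonal, and $\sum_{j\neq i}\alpha_j|a_{ij}|=\alpha_i$. Taking $s=0$ in \eqref{eq:dom} now forces $a_{ij}=0$ for $j\notin E$. So $E$ is a non-empty closed subset of $T$, which is impossible. This proves \eqref{eq:T}.

It remains to deduce that $\rank A_T\geq|T|/2$. For $|T|\geq8$, this follows from \eqref{eq:T}, and for $|T|\leq2$ it is trivial. For $5\leq|T|\leq7$, it follows from Lemma~\ref{lem:matrix}, since $A_T$ is $3$-collapsing, while $c(3,2)=4$ and $c(3,3)=6$ by Proposition~\ref{prop:sw}(i).

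Finally, suppose that $|T|\in\{3,4\}$ and $\rank A_T=1$. Then $a_{ij}a_{ji}=1$ and $a_{ij}a_{jl}a_{li}=1$ for all $i,j,l\in T$. So all entries of $A_T$ are $\pm1$, and some off-diagonal entry equals $1$. The other $m-2\geq3$ off-diagonal entries in that row of $A$ are then at most $-1$, a contradiction.
\end{proof}

For $k\geq4$, two additional vectors suffice to make the exponential families of \cite{FLM,Sw} weakly balanced.

\begin{proof}[Proof of Theorem~\ref{thm:weak}(ii)]
Let $n:=\lfloor\exp(\frac{d-2}{64k^2})\rfloor$. By \eqref{eq:random}, there are unit vectors $w_1,\ldots,w_n\in\R^{d-2}$ with $|\la w_i,w_j\ra|\leq\frac1{4k}$ for $i\neq j$. Let $B$ be the matrix with entries
\[
\Big(1+\frac1{2k}\Big)\la w_i,w_j\ra-\frac1{2k}.
\]
It has rank at most $d-1$ and unit diagonal, and its other entries lie in $[-\frac1k,-\frac1{5k}]$. Let $z$ be the mean of its columns divided by $10k$, so that $\|z\|_\infty\leq\frac1{10k}$. Define
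\[
A:=\begin{pmatrix}B&-z&-z\\0&1&-1\\0&-1&1\end{pmatrix}.
\]
Then $\rank A\leq d$. The columns have a positive dependence, with coefficient $\frac1{5kn}$ on each of the first $n$ and coefficient $1$ on the last two.

The last two rows clearly satisfy the collapsing condition. In any other row, all off-diagonal entries have absolute value at most $\frac1k$. So we only need to bound from above the $k$-term sums that contain the diagonal entry. Since $k\geq4$, such a sum contains an off-diagonal entry of $B$, which is at most $-\frac1{5k}$. The last two columns contribute at most $\frac1{5k}$ in total. Hence the sum is at most $1$.

By Lemma~\ref{lem:matrix}, the $n+2$ columns of $A$ form the required family.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon, \emph{Perturbed identity matrices have high rank: proof and applications}, Combin. Probab. Comput. 18 (2009), 3--15.

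\bibitem{AG} G.~Ambrus and F.~Grundbacher, \emph{Large signed sums and the polarization constant of convex bodies}, arXiv preprint, 2025.

\bibitem{FMT} M.~Fickus, D.~G. Mixon, and J.~C. Tremain, \emph{Steiner equiangular tight frames}, Linear Algebra Appl. 436 (2012), 1014--1027.

\bibitem{FLM} Z.~F\"uredi, J.~C. Lagarias, and F.~Morgan, \emph{Singularities of minimal surfaces and networks and related extremal problems in Minkowski space}, in Discrete and Computational Geometry, DIMACS Ser. 6, Amer. Math. Soc., 1991, 95--109.

\bibitem{GS} J.-M. Goethals and J.~J. Seidel, \emph{Strongly regular graphs derived from combinatorial designs}, Canad. J. Math. 22 (1970), 597--614.

\bibitem{HSTV} H.~Huang, B.~A. Slomka, T.~Tkocz, and B.-H. Vritsiou, \emph{Improved bounds for Hadwiger's covering problem via thin-shell estimates}, J. Eur. Math. Soc. 24 (2022), 1431--1448.

\bibitem{LM} G.~Lawlor and F.~Morgan, \emph{Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms}, Pacific J. Math. 166 (1994), 55--83.

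\bibitem{MP} V.~D. Milman and A.~Pajor, \emph{Entropy and asymptotic geometry of non-symmetric convex bodies}, Adv. Math. 152 (2000), 314--335.

\bibitem{Paley} R.~E. A.~C. Paley, \emph{On orthogonal matrices}, J. Math. Phys. 12 (1933), 311--320.

\bibitem{Sw96} K.~J. Swanepoel, \emph{Extremal problems in Minkowski space related to minimal networks}, Proc. Amer. Math. Soc. 124 (1996), 2513--2518.

\bibitem{Sw} K.~J. Swanepoel, \emph{Sets of unit vectors with small subset sums}, Trans. Amer. Math. Soc. 368 (2016), 7153--7188; arXiv:1210.0366.

\end{thebibliography}

\end{document}
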